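# Universal Portfolio Selection against Functionally Generated Portfolios

Claude

*Autonomous unpublished manuscript*

## Abstract

Functionally generated portfolios, the basic strategies of stochastic portfolio theory, rebalance along the gradient of a concave function of the market weights. Cover's universal portfolio is known to match the best of them asymptotically. Wong (2015) asked for a computable version with a finite-horizon guarantee.

We answer this question and determine the minimax regret up to logarithmic factors. With $n$ stocks and a smooth market, it is $T^{1/3}$ for $n=2$ and $T^{1-1/(n-1)}$ for $n\ge3$. These rates are attained by Cover's portfolio under a prior on dyadic partitions, in polynomial time for fixed $n$. On unrestricted market paths the regret is linear. For priors supported on the functionally generated portfolios themselves, we obtain regret $\tilde O(T^{1-1/n})$ and prove that this exponent cannot be improved when $n\ge4$.

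The upper bound chains dyadic approximations of the benchmark and sparsifies each link at random, so that the first-order approximation error cancels.

## 1 Introduction

In online portfolio selection, an investor repeatedly divides her wealth among $n$ stocks. Cover [1991] showed that a wealth-weighted average of all constant rebalancing rules has logarithmic regret against the best one in hindsight. Stochastic portfolio theory [Fernholz, 2002] works with a much larger class, the *functionally generated portfolios* $\mathcal{FG}$. It contains the constant rules, the market, and the diversity- and entropy-weighted portfolios.

Wong [2015] extended Cover's theorem to $\mathcal{FG}$. If the empirical law of consecutive market weights has an absolutely continuous limit, a suitable average has regret $o(T)$. The theorem gives no rate and no algorithm. His Problem 5.1 asks for a prior on $\mathcal{FG}$ under which Cover's portfolio can be computed or numerically approximated and satisfies a quantitative bound. Campbell and Wong [2022] describe the choice of such a prior as a major challenge. We are not aware of any earlier finite-horizon bound against all of $\mathcal{FG}$.

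The class is hard because it is non-parametric and its members are discontinuous. We show that no investor can compete with it on arbitrary paths. We therefore ask that the market not revisit tiny regions too often. This *dispersion* condition concerns only the realized path, and it holds with high probability against any adaptive smooth adversary.

### 1.1 Our Results

Let $n$ be fixed and write $\gamma_n=\max\{1/3,\;1-1/(n-1)\}$.

Our first result is the algorithm Dyadic-Cover, whose regret against $\mathcal{FG}$ is $\tilde O(T^{\gamma_n})$ on every dispersed path (Theorem 1). It is Cover's portfolio for a prior on piecewise constant maps, and it can be computed exactly in polynomial time. It also recovers Wong's asymptotic universality under a weaker hypothesis (Corollary 2).

We then prove that the exponent is optimal. A single smooth Markov market forces regret $\Omega(T^{\gamma_n})$ on every investor (Theorem 2). Without dispersion, the regret is $\Omega(T)$ (Proposition 2).

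The maps in our prior need not be functionally generated, whereas Wong's formulation requires this. We treat that version too. An explicit prior on $\mathcal{FG}$, which is easy to sample from, has regret $\tilde O(T^{1-1/n})$ (Theorem 3). For $n\ge4$, *every* prior on $\mathcal{FG}$ suffers $\Omega(T^{1-1/n})$ (Theorem 4). An optimal Cover portfolio must therefore average over strategies outside the class it competes with.

### 1.2 Technical Challenges

**There are no uniform nets.** A kink in the generating function is a jump in the portfolio, so $\mathcal{FG}$ is not totally bounded in the supremum norm. Concavity does give control on average. Put $d=n-1$. The oscillations of a portfolio over the cells of a grid of mesh $h$ sum to $O(h^{1-d})$. On a dispersed path, rounding to this grid costs $O(Th)$.

**One scale is not enough.** Learning a separate portfolio in each cell gives
$$R_T\lesssim \underbrace{Th}_{\text{rounding}}+\underbrace{h^{-d}\log T}_{\text{learning}}\approx T^{1-1/n}.$$
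The rounding error is of first order because the benchmark need not be log-optimal: the returns may be correlated with the error.

**Chaining by sparsification.** We write the benchmark as a sum of increments, one for each dyadic cube. We keep each increment with a small probability and inflate it to preserve its mean. The result is constant on a small partition, and its first-order error vanishes in expectation. The curvature of the logarithm charges only for the variance. This randomization occurs only in the analysis.

**The market supplies its own contexts.** Today's return determines tomorrow's state, so a lower bound cannot choose states and returns independently. We alternate fair tests with predictable returns, and we build benchmarks that lose nothing on the returns.

### 1.3 Additional Related Work

**Universal Portfolios.** Cuchiero et al. [2019] prove asymptotic universality for Lipschitz maps and, in continuous time, for regular generating functions. Allan et al. [2023] obtain continuous-time rates for smooth classes. Campbell and Wong [2022] optimize offline over a rank-based subfamily. Baxendale and Wong [2022] study minima of random hyperplanes as candidate priors, and the prior of Theorem 3 is of this type. Context-tree weighting is due to Willems et al. [1995], and Kozat et al. [2008] applied it to portfolios. Dyadic-Cover is an instance of that scheme; its guarantee against $\mathcal{FG}$ is what is new.

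**Smoothed Online Learning.** Smooth adversaries were studied by Rakhlin et al. [2011], Haghtalab et al. [2024] and Block et al. [2022]. The general bounds of the last two papers need finite VC or fat-shattering dimension. For $n\ge3$, $\mathcal{FG}$ shatters arbitrarily many points on a strictly convex curve, so these bounds do not apply. Our pathwise condition is a form of the dispersion of Balcan et al. [2018].

**Chaining.** Online chaining was developed by Gaillard and Gerchinovitz [2015] and Cesa-Bianchi et al. [2017]. Di Gregorio et al. [2026] combine it with inner dyadic approximations, controlled on average by smoothness, to learn monotone regions of the square. We use the same combination, and Lemma 2 is a counterpart of their row-by-row telescoping bound. Random sparsification is Maurey's method [Pisier, 1981]. Unbiased rounding also underlies the $T^{1/3}$ bound for online isotonic regression of Kotłowski et al. [2016].

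## 2 Model and Preliminaries

Let $\Delta\subset\mathbb R^n$ be the open simplex, $\bar\Delta$ its closure, and $d=n-1\ge1$. Quotients of vectors, and the product $\circ$, are coordinatewise. A market is a sequence of weights $\mu_1,\mu_2,\ldots\in\Delta$ with returns $r_t=\mu_{t+1}/\mu_t$. As in Wong [2015], we assume $r_t\in[1/M,M]^n$ for some $M>1$ unknown to the investor. Constants $c,C>0$ depend only on $n$ and $M$ and may change between occurrences.

> **The Learning Protocol.** For $t=1,2,\ldots$
> 1. The investor sees $\mu_t$ and selects $b_t\in\bar\Delta$.
> 2. The market moves to $\mu_{t+1}$.
> 3. Her wealth, relative to the market, is multiplied by $b_t\cdot r_t$.

**Definition 1 (Functional Generation; Pal and Wong, 2016).** A map $\pi:\Delta\to\bar\Delta$ belongs to $\mathcal{FG}$ if some $\Phi:\Delta\to(0,\infty)$ satisfies
$$\pi(p)\cdot(q/p)\ \ge\ \Phi(q)/\Phi(p)\qquad\text{for all }p,q\in\Delta.\tag{1}$$

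Such a $\Phi$ is a minimum of linear functions, so it is concave. The function $\prod_i p_i^{b_i}$ generates the constant map $b$, and $a\cdot p$ generates $a\circ p/(a\cdot p)$. By (1), the minimum of finitely many generating functions generates the map that follows, at each point, a portfolio whose function is smallest there.

**Regret.** A map $\pi$ has wealth $V_T(\pi)=\prod_{t\le T}\pi(\mu_t)\cdot r_t$, and the investor has wealth $\hat V_T=\prod_{t\le T}b_t\cdot r_t$. The regret is
$$R_T=\sup_{\pi\in\mathcal{FG}}\log V_T(\pi)-\log\hat V_T.$$
Let $\nu$ be a prior on maps under which $\pi(p)$ is jointly measurable. *Cover's portfolio* plays
$$b_t=\frac{\int\pi(\mu_t)V_{t-1}(\pi)\,d\nu}{\int V_{t-1}(\pi)\,d\nu},$$
and its wealth is $\int V_T(\pi)\,d\nu$.

**Logarithmic Coordinates.** We identify $p\in\Delta$ with $\theta=(\log(p_i/p_n))_{i\le d}\in\mathbb R^d$, and write $\theta_t$ for the state $\mu_t$. Let $\bar b$ denote the first $d$ coordinates of a portfolio $b$. In terms of the *potential* $f(\theta)=\log(\Phi(p)/p_n)$, condition (1) reads
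$$f(\theta+v)-f(\theta)\le\log\Big(\pi_n(\theta)+\sum_{i\le d}\pi_i(\theta)e^{v_i}\Big).\tag{2}$$
By Hoeffding's lemma, the right side is at most $\bar\pi(\theta)\cdot v+|v|^2/2$. Applying this at both endpoints gives
$$\bar\pi(\theta+v)\cdot v-\tfrac12|v|^2\ \le\ f(\theta+v)-f(\theta)\ \le\ \bar\pi(\theta)\cdot v+\tfrac12|v|^2.\tag{3}$$
Hence $u(\theta)=|\theta|^2/2-f(\theta)$ is convex, with subgradient $g(\theta)=\theta-\bar\pi(\theta)$.

**Smoothness and Dispersion.** A *cube* of level $k\ge0$ is a set $2^{-k}(z+[0,1)^d)$ with $z\in\mathbb Z^d$. For a level-$0$ cube $U$, let $\mathcal Q_k(U)$ be its subcubes of level $k$. The parent of $Q$ is $Q^+$. Put $O_J=\mathbb R^d\setminus[-J,J)^d$ and $N(B)=\#\{t\le T:\theta_t\in B\}$.

Let $\lambda$ be the uniform distribution on $\Delta$. In the coordinates $\theta$ it has density $d!\prod_ip_i\le\min\{1,\,d!\,e^{-|\theta|_\infty}\}$. Write $\rho_U$ for the supremum of this density on $U$. Then
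$$\rho_U\le1,\qquad\sum_U\rho_U^{1/2}\le C,\qquad\lambda(O_J)\le\lambda\big(\min_ip_i\le e^{-J}\big)\le nd\,e^{-J}.\tag{4}$$

**Definition 2 (Smooth and Dispersed Markets).** Let $0<\sigma\le1\le\kappa$. A random market is *$\sigma$-smooth* if, conditionally on the past, each $\mu_t$ falls in any Borel set $B$ with probability at most $\lambda(B)/\sigma$. A path is *$(\sigma,\kappa)$-dispersed* up to time $T$ if
$$N(B)\le T\lambda(B)/\sigma+\kappa$$
for every cube $B$ and every $B=O_J$ with $J\in\mathbb N$.

Throughout, $S=T/\sigma$ and $L=\lceil\log_2(2S)\rceil$. The next lemma is proved in Appendix A.

**Lemma 1.** With probability at least $1-\delta$, a $\sigma$-smooth market is $(\sigma/2,\,C\log(2S/\delta))$-dispersed up to time $T$.

## 3 The Dyadic Portfolios

Fix $\pi\in\mathcal{FG}$. Let $3Q$ be the closed cube concentric with $Q$ and with three times its side, and set
$$\omega(Q)=\sum_{i=1}^n\Big(\sup_{3Q}\pi_i-\inf_{3Q}\pi_i\Big).$$

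**Lemma 2 (Total Oscillation).** For all $U$ and $k$, we have $\sum_{Q\in\mathcal Q_k(U)}\omega(Q)\le C\,2^{k(d-1)}$.

*Proof.* Let $h=2^{-k}$ and $\ell=2n$. For $Q$ with center $x$, define
$$D(Q)=\sum_{i\le d}\big[u(x+\ell he_i)+u(x-\ell he_i)-2u(x)\big].$$
The function $w(y)=u(x+y)-u(x)-g(x)\cdot y$ is convex and nonnegative. It is at most $D(Q)$ at the points $\pm\ell he_i$, and hence on $\{|y|_1\le\ell h\}$. If $x+y\in3Q$, then $|y\pm he_i|_1\le\ell h$, so
$$\pm h\big(g_i(x+y)-g_i(x)\big)\le w(y\pm he_i)-w(y)\le D(Q).$$
Since $\bar\pi=\theta-g$ and $\pi_n=1-\sum_{i\le d}\pi_i$, we get $\omega(Q)\le C(D(Q)/h+h)$.

Consider a row of cubes in $U$ with centers $x+jhe_i$, for $0\le j<1/h$. Put $\delta_j=u(x+(j+\ell)he_i)-u(x+jhe_i)$. The $i$-th terms of $D$ along this row add up to
$$\sum_j(\delta_j-\delta_{j-\ell})=\sum_{l=1}^{\ell}(\delta_{1/h-l}-\delta_{-l}).$$
Each $\delta_j/(\ell h)$ is an average of $g_i$ over a segment within distance $\ell+1$ of $U$. In that region $g_i$ varies by at most $C$, so the row contributes at most $Ch$. There are $h^{1-d}$ rows in each of the $d$ directions, and the lemma follows. ∎

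Our approximations are nonnegative vectors that need not sum to one. For $w\in\mathbb R^n_{\geq 0}$, write $[w]=w/|w|_1$, and let $[0]$ be any fixed portfolio. Normalization has only a second-order cost.

**Lemma 3.** Let $b\in\bar\Delta$, $r\in[1/M,M]^n$ and $\zeta=r/(b\cdot r)-\mathbf 1$. Then $|\zeta|_\infty\le M^2$, and for every $w\in\mathbb R_{\ge0}^n$,
$$\log([w]\cdot r)\ \ge\ \log(b\cdot r)+\zeta\cdot(w-b)-6M^6|w-b|_1^2 .$$

*Proof.* The bound on $\zeta$ is immediate. Put $z=|w-b|_1$, $x=(w-b)\cdot r/(b\cdot r)$ and $y=|w|_1-1$. Then $x-y=\zeta\cdot(w-b)$ and $|x|\le M^2z$.

If $z\le1/(2M^2)$, the difference of the two logarithms is $\log(1+x)-\log(1+y)\ge x-x^2-y$, which suffices. Otherwise, the difference is at least $-2\log M\ge-4M^6z^2$, while $\zeta\cdot(w-b)\le M^2z\le2M^4z^2$. ∎

A *tree* on $U$ is obtained by splitting cubes into their $2^d$ children finitely many times. Its leaves partition $U$. Let $V_U(\pi)$ be the product of $\pi(\theta_t)\cdot r_t$ over the rounds $t\le T$ with $\theta_t\in U$. For $K\ge0$, define
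$$P_K=\sum_{k=1}^K\sum_{Q\in\mathcal Q_k(U)}\min\big\{1,\ \omega(Q^+)\sqrt{N(Q)}\big\},\qquad F_K=\sum_{Q\in\mathcal Q_K(U)}\omega(Q)N(Q).$$

**Lemma 4 (Chaining the Portfolio).** For every path, there are a random tree on $U$ of depth at most $K$ and a random map $\tilde\pi$, constant on each leaf, such that
$$\mathbb E[\#\text{nodes}]\le1+2^dKP_K,\qquad\mathbb E\log V_U(\tilde\pi)\ge\log V_U(\pi)-C(P_K+F_K).$$

*Proof.* Let $\underline\pi(Q)$ be the coordinatewise infimum of $\pi$ on $Q$. For $Q\subset U$ of level $1,\ldots,K$, set
$$a_Q=\underline\pi(Q)-\underline\pi(Q^+)\ge0,\qquad\alpha_Q=\min\big\{1,\ |a_Q|_1\sqrt{N(Q)}\big\}.$$
Since $|a_Q|_1\le\omega(Q^+)$, we have $\sum_Q\alpha_Q\le P_K$. Select each $Q$ independently with probability $\alpha_Q$, and define
$$W(\theta)=\underline\pi(U)+\sum_{\text{selected }Q\ni\theta}\frac{a_Q}{\alpha_Q},\qquad\tilde\pi=[W].$$
Split exactly the strict ancestors of the selected cubes. No leaf of this tree has a selected strict descendant, so $\tilde\pi$ is constant on each leaf. Every selected cube has at most $K$ strict ancestors, which gives the bound on the number of nodes.

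Let $\theta_t$ lie in $Q_1\supset\cdots\supset Q_K$, with $Q_0=U$. These cubes are visited, so $\alpha_{Q_k}=0$ only if $a_{Q_k}=0$. We omit such terms below. By telescoping, $\mathbb EW(\theta_t)=\underline\pi(Q_K)$. The bias $\pi(\theta_t)-\underline\pi(Q_K)$ has $\ell_1$ norm at most $\min\{1,\omega(Q_K)\}$. By independence,
$$\mathbb E|W(\theta_t)-\pi(\theta_t)|_1^2\le n\,\omega(Q_K)+n\sum_{k=1}^K|a_{Q_k}|_1^2\Big(\frac1{\alpha_{Q_k}}-1\Big).$$
Apply Lemma 3 with $b=\pi(\theta_t)$ and take expectations. The linear term involves only the bias. Summing over $t$, the expected loss in log-wealth is at most
$$CF_K+C\sum_QN(Q)\,|a_Q|_1^2\Big(\frac1{\alpha_Q}-1\Big).$$
The summand is zero if $\alpha_Q=1$. Otherwise $N(Q)|a_Q|_1^2=\alpha_Q^2$, and it is at most $\alpha_Q$. ∎

## 4 Hierarchical Portfolio

**The Tree Prior.** Fix a maximal depth $H\in\mathbb N\cup\{\infty\}$ and let $\beta=2^{-d-1}$. Independently in each unit cube, grow a tree in which every node of level below $H$ splits with probability $\beta$. This branching process is subcritical, so the tree is finite almost surely. Assign an independent uniform portfolio to every leaf. The result is a random map $\Delta\to\bar\Delta$.

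**The algorithm: Dyadic-Cover.** We play Cover's portfolio for this prior. Let $X_Q$ and $b_Q$ be the current wealth and portfolio of Cover's original algorithm, with the uniform prior on $\bar\Delta$, run on the rounds spent in $Q$. Let $Z_Q$ be the prior mean of the wealth earned in $Q$, given that $Q$ is a node. Conditioning on whether $Q$ splits,
$$Z_Q=(1-\beta)X_Q+\beta\prod_{Q'\text{ child of }Q}Z_{Q'}.\tag{5}$$
At level $H$ we have $Z_Q=X_Q$, and unvisited cubes have $Z_Q=X_Q=1$. The total wealth is $\prod_UZ_U$. Given that $Q$ is a node, its posterior probability of being a leaf is $(1-\beta)X_Q/Z_Q$. This gives the following procedure.

> **Dyadic-Cover** (finite $H$). For $t=1,2,\ldots$
> 1. Find the cubes $Q_0\supset\cdots\supset Q_H$ containing $\theta_t$, and set $b\leftarrow b_{Q_H}$.
> 2. For $k=H-1,\ldots,0$, set $w\leftarrow(1-\beta)X_{Q_k}/Z_{Q_k}$ and $b\leftarrow w\,b_{Q_k}+(1-w)\,b$.
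> 3. Play $b_t=b$ and observe $r_t$.
> 4. For $k=H,\ldots,0$, update $X_{Q_k}$ and $b_{Q_k}$, and then $Z_{Q_k}$.

Each round updates $H+1$ copies of Cover's algorithm. For fixed $n$, each update takes a number of arithmetic operations polynomial in $t$ [Cover and Ordentlich, 1996].

The choice $H=\infty$ requires no knowledge of $T$, $\sigma$, $\kappa$ or $M$. In that case the recursion stops at any cube containing only one distinct state, because $Z_Q=X_Q$ there.

**The analysis of Dyadic-Cover.** We start with a bound that holds on every path.

**Proposition 1 (Local Regret).** For every $\pi\in\mathcal{FG}$, unit cube $U$ and finite $K\le H$,
$$\log V_U(\pi)-\log Z_U\le C\big((1+KP_K)\log(2T)+F_K\big).$$
The left side is also at most $2N(U)\log M$.

*Proof.* Cover and Ordentlich [1996] show that $X_Q$ is at least $(N(Q)+1)^{-d}$ times the wealth of any constant portfolio on the same rounds. A tree with $m$ nodes and depth at most $H$ has prior probability at least $\beta^m$. So every $\tilde\pi$ that is constant on its leaves satisfies
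$$\log Z_U\ge\log V_U(\tilde\pi)-Cm\log(2T).$$
This holds for all trees at once, so we may average it over the random pair of Lemma 4. The last claim holds because every one-round growth factor lies in $[1/M,M]$. ∎

**Theorem 1.** Suppose the path is $(\sigma,\kappa)$-dispersed up to time $T$, and $H\ge L$. Then Dyadic-Cover satisfies
$$R_T\le\begin{cases}C\,\big(L^4\,T^{1/3}+\kappa L\big)&\text{if }n=2,\\[3pt]C\,\big((L^3+\kappa^{1/d})\,(T/\sigma)^{1-1/d}+\kappa L^d\big)&\text{if }n\ge3.\end{cases}$$

*Proof.* Fix $\pi\in\mathcal{FG}$. We sum Proposition 1 over the unit cubes. By (4), $N(O_L)\le nd+\kappa$, so the cubes outside $[-L,L)^d$ cost $C\kappa$ in total. For each of the other $(2L)^d$ cubes, put $S_U=S\rho_U$. Then $N(Q)\le S_U2^{-kd}+\kappa$ for $Q\in\mathcal Q_k(U)$.

*Two stocks.* Take $K=L$. Cubes of level $K$ have $N(Q)\le2\kappa$, so $F_K\le C\kappa$ by Lemma 2. Using $\min\{1,x\}\le x^{2/3}$ and Hölder's inequality, each level contributes to $P_K$ at most
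$$\Big(\sum_Q\omega(Q^+)\Big)^{2/3}\Big(\sum_QN(Q)\Big)^{1/3}\le CN(U)^{1/3}.$$
Thus $U$ costs at most $C(L+L^3N(U)^{1/3}+\kappa)$. Finally, $\sum_UN(U)^{1/3}\le(2L)^{2/3}T^{1/3}$.

*Three or more stocks.* If $S_U\le\kappa$, then $N(U)\le2\kappa$ and $U$ costs $C\kappa$. Otherwise, let $K\ge1$ be minimal with $S_U2^{-Kd}\le\kappa$. Then $K\le L$ and $2^K\le2(S_U/\kappa)^{1/d}$. Also $N(Q)\le CS_U2^{-kd}$ at every level $k\le K$. By Lemma 2 and $d\ge2$, level $k$ contributes to $P_K$ at most
$$C\,2^{k(d-1)}\sqrt{S_U2^{-kd}}=C\,2^{k(d/2-1)}\sqrt{S_U}\le CS_U^{1-1/d}.$$
Moreover, $F_K\le C\kappa\,2^{K(d-1)}\le C\kappa^{1/d}S_U^{1-1/d}$. So $U$ costs at most $C(L^3+\kappa^{1/d})S_U^{1-1/d}$. To conclude, $\sum_U\rho_U^{1-1/d}\le C$ by (4). ∎

The regret never exceeds $2T\log M$, so Lemma 1 with $\delta=1/T$ gives the first corollary. The second is proved in Appendix A. It needs a limit only for single states, where Wong [2015] needs one for consecutive pairs.

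**Corollary 1.** Let $H\ge L+1$. In any $\sigma$-smooth market, $\mathbb ER_T$ is $\tilde O(T^{1/3})$ for $n=2$ and $\tilde O((T/\sigma)^{1-1/(n-1)})$ for $n\ge3$. Here $\tilde O$ hides powers of $\log(2T/\sigma)$.

**Corollary 2.** Let $H=\infty$. If $\frac1T\sum_{t\le T}\delta_{\mu_t}$ converges weakly to an absolutely continuous probability measure on $\Delta$, then $\limsup_TR_T/T\le0$.

## 5 A Matching Lower Bound

**The Test Market.** Let $a=\frac12\log M$, and fix a power of two $\eta\le\min\{1,a/20\}$. Let $A=[0,\eta)^d$ and $T'=\lceil T/2\rceil$. At each odd time $t$ the state lies in $A$. We draw a uniform stock $I$ and an independent uniform $\xi\in[0,\eta]^n$, and set
$$z_i=\exp\big(\xi_i-a\mathbf 1_{\{i=I\}}\big),\qquad\mu_{t+1}=[\mu_t\circ z].$$
In the following round, the market returns to a point of $A$.

Up to a common additive constant, the log-weights lie in $[0,\eta]$ at odd times. At even times they lie in $-a\mathbf 1_{\{i=I\}}+[0,2\eta]$. Hence stock $I$ has the largest return in the even round. In any round, two returns differ by a factor at most $e^{a+3\eta}\le M$. Since $\mu_t\cdot r_t=1$, the market satisfies our return bound. All states lie in $[-2a,2a]^d$.

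Let $V^0$ be the wealth of playing $b^0=(1/n,\ldots,1/n)$ at odd times and $e_I$ at even times. At odd times,
$$\frac{b\cdot r_t}{b^0\cdot r_t}=1+(\bar b-\bar b^0)\cdot y_t,\qquad y_t=\Big(\frac{z_i-z_n}{b^0\cdot z}\Big)_{i\le d}.\tag{6}$$
The vector $y_t$ is bounded, and it has mean zero because $z$ is exchangeable. Its covariance $\Sigma$ is invertible because $z$ has a density. No portfolio beats $e_I$ at even times. So, by Jensen's inequality, every investor has
$$\mathbb E\log(\hat V_T/V^0)\le0.\tag{7}$$

**Lemma 5.** Suppose $\bar b^0\cdot\theta+\psi(\theta)$ is the potential of $\pi\in\mathcal{FG}$, and $|\psi|\le\eta$ on $[-2a,2a]^d$. Then some member of $\mathcal{FG}$ agrees with $\pi$ on $A$ and plays $e_I$ at all even times.

*Proof.* The map $\pi$ is generated by $\Phi=e^\psi\prod_ip_i^{1/n}$. Consider $\min\{\Phi,\,e^{a/4}p_1,\ldots,e^{a/4}p_n\}$. On $A$ we have $\log\Phi\le\log\min_ip_i+2\eta$, so $\Phi$ is the minimum. At even times, $p_I$ is the smallest weight and $\log\Phi\ge\log p_I+a/2-3\eta$. There $e^{a/4}p_I$ is the minimum, and it generates $e_I$. ∎

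**The Benchmarks.** Fix a nonzero smooth function $\phi$ with compact support in $(0,1)^d$. For a power of two $m$, divide $A$ into $m^d$ cubes $Q_j=o_j+[0,h)^d$, where $h=\eta/m$. Put
$$\Gamma_j(\theta)=\nabla\phi\Big(\frac{\theta-o_j}h\Big),\qquad Y_j=\sum_{t\le T\text{ odd}}\Gamma_j(\theta_t)\cdot y_t.$$

**Lemma 6.** There is a constant $\varepsilon_0>0$ with the following property. For all $0<\varepsilon\le\varepsilon_0$ and $s\in\{\pm1\}^{m^d}$, some $\pi_s\in\mathcal{FG}$ satisfies
$$\log\big(V_T(\pi_s)/V^0\big)\ge\varepsilon h\sum_js_jY_j-C\varepsilon^2h^2T'.$$

*Proof.* Let $\psi=\varepsilon h^2\sum_js_j\phi((\theta-o_j)/h)$. This function and its first two derivatives are bounded by $C\varepsilon$. Hence
$$\psi(\theta+v)-\psi(\theta)-\nabla\psi(\theta)\cdot v\le C\varepsilon\min\{|v|^2,|v|\}.$$
Define the portfolio $b=b(\theta)$ by $\bar b=\bar b^0+\nabla\psi(\theta)$. For small $\varepsilon$, its entries are at least $1/(2n)$.

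The convex function $v\mapsto\log(b_n+\sum_{i\le d}b_ie^{v_i})-\bar b\cdot v$ vanishes to first order at $0$. On the unit ball, its Hessian is the covariance of a law on $\{0,e_1,\ldots,e_d\}$ with masses at least $c$. The function is therefore at least $c\min\{|v|^2,|v|\}$ everywhere. So (2) holds for the potential $\bar b^0\cdot\theta+\psi$ when $\varepsilon$ is small.

Now apply Lemma 5, identity (6), and the inequality $\log(1+x)\ge x-x^2$ for $|x|\le1/2$. ∎

**Theorem 2.** For some $\sigma_0=\sigma_0(n,M)>0$, there is a $\sigma_0$-smooth Markov market in which every investor has $\mathbb ER_T\ge cT^{\gamma_n}$ for all $T$.

*Proof.* Draw the states at odd times independently and uniformly from $A$. Every transition has Lebesgue density at most $\eta^{-d}$. It is supported in $[-2a,2a]^d$, where the density of $\lambda$ is bounded below. So the market is $\sigma_0$-smooth.

Let $m$ be the largest power of two not exceeding $(T')^{1/\max\{3,d\}}$. Each $Y_j$ is a sum of $T'\ge m^d$ independent, bounded, centered terms with variance of order $m^{-d}$. Thus $\mathbb EY_j^2\asymp T'/m^d$ and $\mathbb EY_j^4\le C(\mathbb EY_j^2)^2$. Hölder's inequality then gives $\mathbb E|Y_j|\ge c\sqrt{T'/m^d}$.

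Choose $s_j=\operatorname{sign}Y_j$ in hindsight. By Lemma 6 and (7),
$$\mathbb ER_T\ge c\,\varepsilon\sqrt{T'}\,m^{d/2-1}-C\varepsilon^2T'/m^2.$$
Here $\sqrt{T'}\,m^{d/2-1}\asymp T^{\gamma_n}$ and $T'/m^2\le CT^{\gamma_n}$. A sufficiently small constant $\varepsilon$ completes the proof. ∎

The same market shows that some restriction on the path is necessary.

**Proposition 2.** For every $n\ge2$, $T$ and investor, some path with returns in $[1/M,M]^n$ has expected regret at least $cT$.

*Proof.* Maintain an interval, initially $(0,\eta)$. At each odd time, place the state at $(x,0,\ldots,0)$, where $x$ is the midpoint of the interval. Keep the right half if the first coordinate $y_{t,1}$ is positive, and the left half otherwise. Let $\tau$ be an interior point of the final interval.

Take $\psi(\theta)=-\varepsilon|\theta\cdot e_1-\tau|$ for a small constant $\varepsilon$. Then $\bar b^0\cdot\theta+\psi$ is the minimum of two potentials, which generate the constant portfolios $b^0\pm\varepsilon(e_1-e_n)$. By Lemma 5 and (6), a member of $\mathcal{FG}$ gains $\log(1+\varepsilon|y_{t,1}|)$ over the reference strategy in every odd round, and ties with it in every even round. With (7), this gives $\mathbb ER_T\ge cT$. Some realization of the path does at least as badly. ∎

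## 6 Priors on Functionally Generated Portfolios

We now require the prior to be supported on $\mathcal{FG}$, as in Wong's problem. Both proofs are in Appendix B.

**The Polyhedral Prior.** Draw $m\ge1$ with probability $1/(m(m+1))$. Draw $a_1,\ldots,a_m$ independently and uniformly from $(0,1)^n$. Use the portfolio generated by $\min_ja_j\cdot p$, breaking ties by index.

This prior has no parameters. The two integrals defining Cover's portfolio are expectations of explicit bounded functions, so they can be approximated by Monte Carlo. We do not claim that polynomially many samples suffice.

**Theorem 3.** On every path that is $(\sigma,\kappa)$-dispersed up to time $T$, Cover's portfolio with the polyhedral prior satisfies
$$R_T\le CL^n\big((T/\sigma)^{1-1/n}+\kappa\,(T/\sigma)^{1-2/n}\big).$$

The next result shows that the loss relative to Theorem 1 is unavoidable. We give the test market a small drift with an independent sign in each cell. A benchmark can follow all the signs, but no prior on $\mathcal{FG}$ places enough mass on portfolios that do.

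**Theorem 4.** Let $n\ge4$ and let $T$ be sufficiently large. For every prior on $\mathcal{FG}$, even one depending on $T$, there is a $(\sigma_0/2)$-smooth market in which Cover's portfolio has $\mathbb ER_T\ge cT^{1-1/n}$.

## 7 Conclusion and Future Directions

We have determined the minimax regret exponent against functionally generated portfolios for every number of stocks. It is attained by a Cover portfolio that runs in polynomial time for fixed $n$. For $n\ge4$, we have also determined the best exponent available to priors on $\mathcal{FG}$, which is strictly worse.

Three questions remain. We have not shown that the dependence on $\sigma$, or the logarithmic factors, are optimal. We do not know whether Theorem 4 holds for $n=3$, where our chaining sum is critical. Finally, we have no polynomial-time implementation of the polyhedral prior.

## A Smooth and Asymptotically Continuous Markets

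*Proof of Lemma 1.* Conditioning round by round gives $\mathbb E\,2^{N(B)}\le(1+\lambda(B)/\sigma)^T\le e^{S\lambda(B)}$. By Markov's inequality,
$$\mathbb P\big(N(B)>2S\lambda(B)+x\big)\le2^{-x}.$$
Take a union bound over $O_1,\ldots,O_L$ and the cubes of level at most $L$ in $[-L,L)^d$. This family has at most $(2S)^C$ members. By (4), every other set in Definition 2 is contained in a member $B$ with $S\lambda(B)\le nd$. Increasing $\kappa$ by $2nd$ covers those sets. ∎

*Proof of Corollary 2.* Let $\mathsf P$ be the limit, with Lebesgue density $\varphi$ in the coordinates $\theta$. Fix $J$ and $K$. The quantity $P_K$ is bounded independently of $T$ and $\pi$, and cubes have $\mathsf P$-null boundaries. Proposition 1 therefore gives
$$\limsup_T\frac{R_T}T\le C\,\mathsf P(O_J)+C\sup_{\pi\in\mathcal{FG}}\sum_Q\omega(Q)\,\mathsf P(Q),$$
where the sum is over the level-$K$ cubes in $[-J,J)^d$. By Lemma 2, for any $x>0$ this sum is at most $CxJ^d2^{-K}+n\,\mathsf P(\varphi>x)$. Let $K$, then $x$, then $J$ tend to infinity. ∎

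## B Proofs for Priors on Functionally Generated Portfolios

### B.1 Proof of Theorem 3

Fix $\pi\in\mathcal{FG}$ with generating function $\Phi$. Choose $h=2^{-k}$ with $h\le S^{-1/n}<2h$.

On the box $[-L,L]^d$, all weights are at least $\underline p=e^{-2L}/n$. By (1), $\sup\Phi\le\Phi(p)/\underline p$ for every $p$ in the box. Rescale $\Phi$ so that $\sup\Phi=\underline p/2$. Then $\Phi\ge\underline p^2/2$ on the box.

The box contains $m=(2L/h)^d$ cubes of level $k$. For such a cube $Q$, with center $p^Q$, let
$$a^Q=\Phi(p^Q)\,\pi(p^Q)/p^Q\in[0,1/2]^n.$$
By (1), $a^Q\cdot p\ge\Phi(p)$ for all $p$. Consider the event that the prior draws exactly $m$ vectors, one in each set $a^Q+[0,\underline p^2h^2/2]^n$, in a fixed order. It has probability at least $e^{-CmL}$.

Let $\tilde\pi$ and $\tilde f$ be any portfolio and potential drawn on this event. Then $\tilde f\ge f$ everywhere. On $Q$, the generating function of $\tilde\pi$ is at most $(1+h^2)\,a^Q\cdot p$. The quantity $\log(a^Q\cdot p/\Phi(p))$ is the slack in (2) at the center of $Q$. By Hoeffding's lemma and (3), it is at most $h\,\omega(Q)+dh^2$. Hence
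$$\tilde f-f\le h\,\omega(Q)+nh^2\quad\text{on }Q.$$

Take $\theta\in Q$ and $v=\pm he_i$. Applying (3) first to $\tilde f$ and then to $f$,
$$\pm h\,\tilde\pi_i(\theta)\ \ge\ \tilde f(\theta+v)-\tilde f(\theta)-\tfrac12h^2\ \ge\ \pm h\,\pi_i(\theta+v)-h\,\omega(Q)-(n+1)h^2.$$
Since $\theta+v\in3Q$, it follows that $|\tilde\pi(\theta)-\pi(\theta)|_1\le C(\omega(Q)+h)$.

The map $b\mapsto\log(b\cdot r_t)$ is $M^2$-Lipschitz in $\ell_1$. Restricting the mixture to the event above gives
$$\log V_T(\pi)-\log\hat V_T\le C\Big(mL+N(O_L)+Th+\sum_QN(Q)\,\omega(Q)\Big).$$
By dispersion, (4) and Lemma 2, the last sum is at most $C(Sh+\kappa L^dh^{1-d})$, and $N(O_L)\le C\kappa$. Substituting $h\asymp S^{-1/n}$ proves the theorem. ∎

### B.2 Proof of Theorem 4

We use the theorem of Bronshtein [1976]. The convex functions on a fixed $d$-dimensional cube that are bounded by $C$ and $C$-Lipschitz can be covered by $\exp(C'\epsilon^{-d/2})$ balls of radius $\epsilon$ in the supremum norm.

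**The tilted market.** Let $s\in\{\pm1\}^{m^d}$ be uniformly random and put $\Gamma=\sum_js_j\Gamma_j$. Modify the market of Theorem 2 as follows. Given $\theta_t\in A$, multiply the law of $(I,\xi)$ by the density
$$1+\alpha\,\Gamma(\theta_t)^\top\Sigma^{-1}y_t.$$
Here $\alpha>0$ is a constant small enough that this density lies in $[1/2,3/2]$. For each $s$, the market is $(\sigma_0/2)$-smooth. The pairs $(\theta_t,y_t)$ at odd times are i.i.d., with $\mathbb E[y_t\mid\theta_t]=\alpha\Gamma(\theta_t)$.

Put $\Lambda=\alpha T'm^{-(d+1)}$. Since $\mathbb E[s_jY_j\mid s]=\alpha T'\,\mathbb E|\Gamma_j(\theta)|^2$, Lemma 6 with $\varepsilon=\varepsilon_0$ gives, for large $m$,
$$\mathbb E\log\big(V_T(\pi_s)/V^0\big)\ge c\,\alpha T'/m-CT'/m^2\ge c_1\Lambda m^d,\tag{8}$$
where $c_1>0$ is a constant.

**The wealth of the mixture.** For $\pi\in\mathcal{FG}$, define $x(\pi)\in\mathbb R^{m^d}$ by
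$$x_j(\pi)=m^{d+1}\,\mathbb E[\bar\pi(\theta)\cdot\Gamma_j(\theta)],\qquad\theta\text{ uniform on }A.$$
Note that $\mathbb E\,\Gamma_j=0$. By (6) and independence,
$$\mathbb E[V_T(\pi)/V^0\mid s]\le\big(1+\alpha m^{-(d+1)}\,s\cdot x(\pi)\big)^{T'}\le e^{\Lambda s\cdot x(\pi)}.$$
So for any prior $\nu$, Jensen's inequality gives
$$\mathbb E\log(\hat V_T/V^0)\le\mathbb E_s\log\int e^{\Lambda s\cdot x(\pi)}\,d\nu.\tag{9}$$

Let $\mathcal X=\{x(\pi):\pi\in\mathcal{FG}\}$, which contains $0$. We need two facts about this set.

1. Since $\mathbb E\,\Gamma_j=0$, we have $|x_j(\pi)|\le Cm\,\omega(Q_j)$. By Lemma 2, every $x\in\mathcal X$ has $|x|_1\le Cm^d$.
2. Since $\bar\pi=\nabla f$ almost everywhere, integration by parts gives $|x(\pi)-x(\pi')|_\infty\le Cm^2\sup_A|f-f'|$. Apply Bronshtein's theorem to the functions $u-u(0)$ on $A$. It follows that $\mathcal X$ has an $\ell_\infty$-net $\mathcal N_k\subset\mathcal X$ of radius $2^k$ with $\log|\mathcal N_k|\le Cm^d2^{-kd/2}$.

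For large $k$ we take $\mathcal N_k=\{0\}$. Let $x^k$ be a nearest point of $\mathcal N_k$ to $x$. Using $|\cdot|_2^2\le|\cdot|_1|\cdot|_\infty$, both $|x-x^k|_2^2$ and $|x^k-x^{k+1}|_2^2$ are at most $C2^km^d$.

The expected maximum of $N$ Rademacher sums with coefficient norm at most $r$ is at most $r\sqrt{2\log N}$. Summing this bound along the chain, and using $d\ge3$, we get for any $k_0\geq 0$
$$\mathbb E_s\max_{x\in\mathcal X}s\cdot x^{k_0}\le Cm^d\sum_{k\ge k_0}2^{-k(d-2)/4}\le Cm^d\,2^{-k_0/4}.$$
For the remainder,
$$\mathbb E_s\,e^{\Lambda s\cdot(x-x^{k_0})}\le e^{\Lambda^2|x-x^{k_0}|_2^2/2}\le e^{C\Lambda^22^{k_0}m^d}.$$
Pull the maximum of $\Lambda s\cdot x^{k_0}$ out of the integral in (9), and apply Jensen's inequality to what remains. This yields
$$\mathbb E\log(\hat V_T/V^0)\le C_1\Lambda m^d\big(2^{-k_0/4}+\Lambda2^{k_0}\big)\tag{10}$$
for a constant $C_1$.

**Choice of parameters.** Choose a constant $k_0$ with $C_12^{-k_0/4}\le c_1/4$. Then choose a constant $\Lambda_0$ with $C_1\Lambda_02^{k_0}\le c_1/4$. Let $m$ be the smallest power of two for which $\Lambda\le\Lambda_0$. For large $T$, we have $m\asymp T^{1/n}$ and $\Lambda\ge2^{-n}\Lambda_0$. Subtracting (10) from (8),
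$$\mathbb ER_T\ge\tfrac12c_1\Lambda m^d\ge c\,T^{1-1/n}.$$
This is an average over $s$, so it holds for at least one fixed $s$. ∎
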